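\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

\title{H\"older stable recoveries for semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recovery of an interior coefficient of a linear parabolic equation from lateral boundary data is exponentially ill-posed. We show that a nonlinear reaction term can remove this obstruction. Suppose that the nonlinearity saturates at large amplitudes, or behaves like a non-polynomial power at small amplitudes. Then a time-dependent anisotropic conductivity and a time-dependent potential depend H\"older continuously on the boundary data, up to the natural gauge. Inputs and observations are made on two arbitrary, possibly disjoint, open parts of the boundary, and no geometric condition is imposed. A finite-dimensional space of inputs and one real number per input suffice. For nonlinearities such as $\tanh u$, every exponent below $1/2$ is attained, even if the initial state is unknown. For saturating nonlinearities we also recover the whole reaction term and the initial state uniquely.
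\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical setup and statement of the main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected domain with smooth boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$, and write $z=(x,t)$. We consider
\begin{equation}\label{eq}
\begin{cases}
u_t-\nabla\cdot(\gamma(x,t)\nabla u)+a(x,t,u)=0&\text{in }Q,\\
u=f&\text{on }\Sigma,\\
u(\cdot,0)=g&\text{in }\Omega .
\end{cases}
\end{equation}
All functions are real-valued. Let $\Gamma_+,\Gamma_-\subset\Gamma$ be arbitrary nonempty open sets. The partial Dirichlet-to-Neumann (DN) map is
\[
\Lambda f=\nu\cdot\gamma\nabla u\big|_{\Gamma_-\times(0,T)},\qquad f\in\F:=C_c^\infty(\Gamma_+\times(0,T]).
\]

Lin, Liu, Liu and Zhang \cite{LLLZ} asked whether such measurements identify $a$ and $g$ together, and stressed the role of the nonlinearity. Two questions lie behind that program.

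\begin{itemize}
\item \textbf{Inverse Problem 1.} Can the nonlinearity make the recovery of the medium stable, in a way that is impossible for linear equations?
\item \textbf{Inverse Problem 2.} Can $(\gamma,a,g)$ be recovered when $\Gamma_+$ and $\Gamma_-$ are small and disjoint?
\end{itemize}

We give positive answers in the following class. Fix positive constants $M_0,M_1,\dots$ and exponents $p,\beta$.

\begin{defi}[Admissible class]\label{def}
The triple $(\gamma,a,g)$ is \emph{admissible} if
\[
a(z,s)=q(z)s+b(z,s),
\]
where $b$ is continuous, $|b|\le M_0$, and $b$ is $M_0$-Lipschitz in $s$; if $g\in H^1_0(\Omega)$ and $|g|\le M_0$; and if one of the following holds with some function $c$.
\begin{itemize}
\item[(S)] \emph{Saturation.} Here $p=0$, $0<\beta<1$, and for some function $b_0$,
\[
|b(z,s)-b_0(z)-c(z)\sgn s|\le M_0|s|^{-\beta}\quad\text{for }s\ne0 .
\]
\item[(P)] \emph{Power law.} Here $p>1$ is not an odd integer, $0<\beta\le p-1$, $g=0$, and
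\[
\big|b(z,s)-c(z)|s|^{p-1}s\big|\le M_0|s|^{p+\beta}\quad\text{for }|s|\le1 .
\]
\end{itemize}
In both cases $\gamma$ is a symmetric matrix, and we require on $\overline Q$
\begin{equation}\label{class}
\gamma\ge M_0^{-1}I,\qquad |c|\ge M_0^{-1},\qquad \|\gamma\|_{C^k}+\|q\|_{C^k}+\|c\|_{C^k}\le M_k\quad(k\ge0).
\end{equation}
\end{defi}

Case (S) contains $b=c(z)\tanh s$, the Michaelis--Menten law $c(z)s/(1+|s|)$ and the Arrhenius law $2c(z)e^{-1/s}1_{s>0}$, each with every $\beta<1$. Case (P) contains $c(z)|s|s$ and the radiation law $c(z)|s|^3s$. Only small solutions are used in case (P), so the bound on $b$ is no restriction there. Whenever two triples are compared, they are of the same type with the same $p$ and $\beta$. We set
\[
P=\p_t-\nabla\cdot\gamma\nabla+q,\qquad
\theta_*=\frac{\beta}{1+\beta}\ \text{ in case (S)},\qquad
\theta_*=\frac{\beta}{p+\beta}\ \text{ in case (P)}.
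\]

For stability we use a single average of the flux. Fix $0\le\psi_0\in C_c^\infty(\Gamma_-)$, $\psi_0\not\equiv0$, and put
\[
\psi(x,t)=\psi_0(x)e^{-1/(T-t)},\qquad \M(f)=\int_{\Gamma_-\times(0,T)}\psi\,\Lambda f\,dS\,dt .
\]
Two triples are \emph{$\eps$-close on a subspace $\mathcal X\subset\F$} if
\begin{equation}\label{close}
|\M_1(f)-\M_2(f)|\le\eps\,(1+\|f\|_{L^\infty})
\end{equation}
for all $f\in\mathcal X$ in case (S), and for all $f\in\mathcal X$ with $\|f\|_{L^\infty}\le1$ in case (P). For linear equations with $g=0$, \eqref{close} follows from the usual bound on the operator norm of $\Lambda_1-\Lambda_2$.

An \emph{accessible cylinder} is a set $K=\overline{\Omega'}\times[2\delta,T-2\delta]$, where $0<\delta<T/4$ and $\Omega'\subset\Omega$ is a smooth connected domain such that $\overline{\Omega'}\cap\Gamma$ lies in $\Gamma_+$ and has nonempty interior in $\Gamma$. Every compact subset of $Q$ lies in the interior of such a cylinder. Below, \emph{a priori data} means $\Omega,T,\Gamma_\pm,\psi,K,p,\beta$ and $(M_k)$. We define $\Phi^*P$ by $(\Phi^*P)(h\circ\Phi)=(Ph)\circ\Phi$, and the norm of a differential operator is the norm of its coefficients.

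\begin{thm}[H\"older stability up to gauge]\label{T1}
Let $K$ be an accessible cylinder. There are a finite-dimensional space $\mathcal X\subset\F$ and $\eps_0>0$, depending only on the a priori data, with the following property. Suppose two admissible triples are $\eps$-close on $\mathcal X$, with $0<\eps\le\eps_0$. Then there are a smooth embedding $\Phi(x,t)=(\Phi_t(x),t)$ of $K$ into $\overline Q$ and a smooth function $\varrho>0$ on $K$, with $\Phi=\id$ and $\varrho=1$ on $K\cap\Sigma$, such that
\begin{equation}\label{main}
\big\|\varrho^{-1}(\Phi^*P_2)\varrho-P_1\big\|_{C^l(K)}\le C\eps^{\theta}\qquad\text{for all }l\ge0,\ 0<\theta<\theta_* .
\end{equation}
The constant $C$ and the $C^l$ norms of $\Phi$, $\Phi^{-1}$ and $\log\varrho$ are bounded in terms of $l$, $\theta$ and the a priori data.
\end{thm}

A gauge is unavoidable here, because a volume preserving diffeomorphism of $\Omega$ that is the identity near $\Gamma$ preserves both the form of \eqref{eq} and $\Lambda$. The gauge disappears under either of the following conditions:
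\begin{equation}\label{fix}
\gamma_1=\gamma_2,\qquad\text{or}\qquad n\ge3\text{ and }\gamma_2\text{ is a scalar function times }\gamma_1 .
\end{equation}
The second one covers unknown isotropic conductivities.

\begin{thm}[H\"older stability of the coefficients]\label{T2}
Consider two admissible triples satisfying \eqref{fix}, and let $K$ and $\mathcal X$ be as in Theorem \ref{T1}.
\begin{itemize}
\item[(a)] If the triples are $\eps$-close on $\mathcal X$, then for all $l\ge0$ and $0<\theta<\theta_*$,
\[
\|\gamma_1-\gamma_2\|_{C^l(K)}+\|q_1-q_2\|_{C^l(K)}\le C\eps^\theta .
\]
\item[(b)] Let $K'$ be a compact subset of the interior of $K$. If the triples are $\eps$-close on $\F$, then
\[
\|c_1-c_2\|_{L^\infty(K')}\le C\eps^{\theta'},
\]
where $C$ and $\theta'>0$ depend only on $K'$ and the a priori data.
\end{itemize}
\end{thm}

In particular, a reaction term $a=q(z)u+c(z)F(u)$ with a known admissible profile $F$ is recovered with H\"older stability. For a general saturating term we have uniqueness of all the unknowns.

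\begin{thm}[Simultaneous recovery from disjoint sets]\label{T3}
Let two admissible triples of type \textup{(S)} satisfy \eqref{fix} and $a_j(z,0)=0$. If $\Lambda_1=\Lambda_2$ on $\F$, then
\[
\gamma_1=\gamma_2\text{ in }Q,\qquad a_1=a_2\text{ in }Q\times\R,\qquad g_1=g_2\text{ in }\Omega .
\]
\end{thm}

The estimates are due to the nonlinearity. Without it they fail for every exponent, even with full data.

\begin{prop}[Instability for the linear equation]\label{P4}
Let $\gamma=I$, $a=qu$, $g=0$ and $\Gamma_\pm=\Gamma$, and let $K_0\subset Q$ be a closed cube. There are nonzero potentials $q_k$, supported in $K_0$ and tending to $0$ in $C^\infty(\overline Q)$, such that for every $L$,
\[
\|\Lambda_{q_k}-\Lambda_{-q_k}\|_{L^2(\Sigma)\to L^2(\Sigma)}\le C_L\|q_k\|_{L^\infty}^L .
\]
\end{prop}

\begin{rmk}
Some comments on the scope are in order.
\begin{itemize}
\item[(a)] The proof of Theorem \ref{T1} uses inputs of size at most $C\eps^{-1/(1+\beta)}$ in case (S), and at most $C\eps^{1/(p+\beta)}$ in case (P). These inputs change sign.
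\item[(b)] The exponent $\theta_*$ is explicit. The space $\mathcal X$ and the constants come from a compactness argument.
\item[(c)] We prove no H\"older estimate for $g$, or for the part of $b$ not described by $c$. Polynomial nonlinearities are not covered.
\end{itemize}
\end{rmk}

\subsection{Background and discussion}

Choulli and Kian \cite{CK} proved logarithmic stability for a time-dependent potential from the full DN map. They also proved double logarithmic stability when inputs and observations each cover roughly half of the boundary. See \cite{ZDJ} for a double logarithmic estimate on conformally transversally anisotropic manifolds. Logarithmic moduli cannot be avoided in linear problems of this kind, as shown by Mandache \cite{Ma} and by Koch, R\"uland and Salo \cite{KRS}; Proposition \ref{P4} is a version of their argument. Lipschitz estimates of Bukhgeim--Klibanov type \cite{IY} concern time-independent unknowns and need an interior snapshot of the solution.

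On uniqueness, \cite{LLLZ} recovers an analytic reaction term and small initial data when $\gamma=I$. Its partial data theorem uses the half-boundary geometry and assumes $a$ known near $\Gamma$. General reaction terms and their gauge are studied with full data in \cite{KU,KLL}. Feizmohammadi, Kian and Uhlmann \cite{FKU} allow an arbitrary patch $\Gamma_+=\Gamma_-$ for analytic $a$ with vanishing linear part. Time-dependent isotropic conductivities are recovered in \cite{Fe} from full data under a simplicity assumption. Uniqueness for the smooth anisotropic elliptic problem on one patch was recently announced in \cite{OAI}; we use neither that result nor its method. For disjoint sets, the linear result of \cite{LO} needs a spectral hypothesis, and elliptic counterexamples are given in \cite{DKN}.

The use of nonlinearity as a tool was initiated in \cite{KLU} and brought to elliptic equations in \cite{FO,LLLS}. Fractional powers are treated in \cite{LLST}, and one-point observations in \cite{ST}. H\"older estimates are known for semilinear wave equations \cite{LLPT}, and for nonlinear terms that do not depend on the interior position \cite{Ki}. We know of no earlier H\"older estimate, in an infinite-dimensional class, for interior coefficients of a parabolic equation from lateral data alone.

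The mechanism is as follows. For a large input, a saturating reaction acts as a source that jumps across the nodal set of a solution of the linear equation. Finitely many such solutions embed space-time into a projective space, and the nodal sets of their linear combinations become hyperplane sections. The data therefore give a Radon-type transform of a measure carried by the embedded space-time. Inverting this transform costs only finitely many derivatives.

Two ingredients are borrowed. Identifying points by the values of solutions is the Poisson embedding idea of Lassas, Liimatainen and Salo \cite{LLS}. That non-polynomial powers of linear forms determine a measure underlies Rudin's equimeasurability theorem \cite{Ru} and the theory of cosine transforms \cite{Rub}. The gain of resolution has a physical analogue in saturated illumination microscopy \cite{Gu}.

Section \ref{S2} treats the forward problem, and Section \ref{S3} extracts the measure from the data. Section \ref{S4} constructs the embedding. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, Theorem \ref{T3} in Section \ref{S6}, and Proposition \ref{P4} in the appendix.

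\section{Well-posedness and an integral identity}\label{S2}

Let $\mathcal C$ be the set of all $(\gamma,q,c)$ satisfying \eqref{class}. It is compact in $C^\infty(\overline Q)$. Write $d(x)=\operatorname{dist}(x,\Gamma)$. For $f\in\F$, define $v^f$ and $w$ by
\[
Pv^f=0,\quad v^f|_\Sigma=f,\quad v^f(\cdot,0)=0;\qquad\quad
P^*w=0,\quad w|_\Sigma=\psi,\quad w(\cdot,T)=0 .
\]
We use the following standard facts.

\begin{itemize}
\item[(F1)] The functions $v^f$ and $w$ are smooth on $\overline Q$, and depend continuously in $C^\infty(\overline Q)$ on $f$ and on the coefficients \cite{LSU}.

\item[(F2)] If $f\ge0$ and $f(\cdot,t_0)\not\equiv0$, then $v^f\ge\kappa d$ for $t\ge t_0$. Likewise $w\ge\kappa d$ for $t\le t_0<T$. This follows from the strong maximum principle and Hopf's lemma. By (F1) and compactness, $\kappa>0$ can be chosen uniformly on $\mathcal C$.

\item[(F3)] Let $D\subset\Omega$ be a smooth connected domain, $I$ an open interval, $\Gamma'\subset\p D$ nonempty and open, and $K'\subset D\times I$ compact. If $\|U\|_{H^{2,1}(D\times I)}\le1$ and
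\[
\|PU\|_{L^2(D\times I)}+\|U\|_{H^1(\Gamma'\times I)}+\|\p_\nu U\|_{L^2(\Gamma'\times I)}\le\eta\le1,
\]
then $\|U\|_{L^2(K')}\le C\eta^{\theta'}$, with $C$ and $\theta'>0$ uniform on $\mathcal C$ \cite[Theorem 5.1]{Ya}. The same holds for $P^*$, and with $q$ merely bounded. In particular, a solution with zero Cauchy data on $\Gamma'\times I$ vanishes. By duality, smooth Dirichlet inputs supported in any open part of $\Sigma$ give approximate controllability in $L^2(\Omega)$.
\end{itemize}

\begin{lem}\label{Lid}
For an admissible triple and $f\in\F$, problem \eqref{eq} has a unique solution $u=v^f+r$ with $r\in H^{2,1}(Q)$. It is continuous for $t>0$, and
\begin{gather}
\|r\|_{L^\infty}\le C\big(\|g\|_{L^\infty}+\|b(\cdot,u)\|_{L^\infty}\big),\label{rb}\\
\M(f)=\int_\Sigma f\,\nu\cdot\gamma\nabla w\,dS\,dt-\int_\Omega g\,w(\cdot,0)\,dx+\int_Q b(z,u)\,w\,dz .\label{id}
\end{gather}
\end{lem}

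\begin{proof}
The remainder solves $Pr=-b(z,v^f+r)$ with $r|_\Sigma=0$ and $r(\cdot,0)=g$. The right-hand side is bounded and globally Lipschitz in $r$. Hence a contraction argument and linear regularity give existence, uniqueness and continuity. The maximum principle gives \eqref{rb}. Multiplying $Pu=-b(z,u)$ by $w$ and integrating by parts gives \eqref{id}.
\end{proof}

\section{From boundary data to interior moments}\label{S3}

Fix an accessible cylinder $K=\overline{\Omega'}\times[2\delta,T-2\delta]$. Choose an open set $\Gamma_0\subset\Gamma$ with $\overline{\Omega'}\cap\Gamma\subset\Gamma_0$ and $\overline{\Gamma_0}\subset\Gamma_+$. Put
\[
Z=(\Omega\cup\Gamma_0)\times(\delta,T),\qquad \p Z=\Gamma_0\times(\delta,T),\qquad \F_0=C_c^\infty(\Gamma_0\times(\delta,T]).
\]
Choose $0\le f_0\in\F$ with $f_0=1$ on $\overline{\Gamma_0}\times[\delta/2,T]$, and write $v^\circ=v^{f_0}$. Then $v^\circ>0$ on $Z$, and $v^\circ\ge\kappa d$ for $t\ge\delta$. For $f\in\F_0$ define
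\[
y^f=v^f/v^\circ\quad\text{on }Z .
\]
The comparison principle and the choice of $f_0$ give
\begin{equation}\label{yb}
|y^f|\le\|f\|_{L^\infty}\ \text{ in }Z,\qquad y^f=f\ \text{ on }\p Z .
\end{equation}
Fix $f_1,f_2,\ldots\in\F_0$ with $|f_i|\le1$ whose span is dense in $\F_0$ for the $C^\infty(\overline\Sigma)$ topology. For $N\ge1$ put
\[
\mathcal X_N=\operatorname{span}(f_0,\dots,f_N),\qquad
Y=(y^{f_1},\dots,y^{f_N}):Z\to[-1,1]^N,\qquad m=c\,w\,(v^\circ)^p .
\]
The density $m$ has constant sign and does not vanish in the interior of $Z$.

\begin{prop}\label{Pmom}
For each $N$ there are $k$ and $C$ with the following property. If two admissible triples are $\eps$-close on $\mathcal X_N$, with $\eps$ small, then
\begin{equation}\label{mom}
\Big|\int_Z\varphi(Y_1)m_1\,dz-\int_Z\varphi(Y_2)m_2\,dz\Big|\le C\sigma\|\varphi\|_{C^k([-2,2]^N)},\qquad\sigma:=\eps^{\theta_*},
\end{equation}
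for every $\varphi\in C^\infty(\R^N)$ with $\varphi(0)=0$.
\end{prop}

\begin{proof}
Let $H(s)=|s|^p\sgn s$ and $V=(v^\circ,v^{f_1},\dots,v^{f_N})$. For $\xi=(\xi_0,\dots,\xi_N)\in\mathbb S^N$ put $f_\xi=\sum\xi_if_i$ and
\[
R(\xi)=\int_Z cw\,\big[H(\xi\cdot V)-H(\xi_0v^\circ)\big]\,dz .
\]

\smallskip\noindent{\it Step 1. The data determine $R$.}
For $A>0$ let $D_A(\xi)=\M(Af_\xi)-\M(A\xi_0f_0)$. The two inputs coincide for $t\le\delta$, so the two solutions coincide there as well. Thus in \eqref{id} both the initial state and the region $t\le\delta$ cancel. We claim that
\begin{equation}\label{DA}
D_A=A\,\mathcal L+A^p(R+E_A),\qquad
\|E_A\|_{L^1(\mathbb S^N)}\le
\begin{cases}CA^{-\beta}&\text{in case (S)},\\ CA^{\beta}&\text{in case (P), for small }A,\end{cases}
\end{equation}
where $\mathcal L(\xi)=\int_\Sigma(f_\xi-\xi_0f_0)\,\nu\cdot\gamma\nabla w$ does not depend on $A$.

The solution with input $Af_\xi$ is $u=A\xi\cdot V+r$. In case (S), \eqref{rb} gives $|r|\le C$. Distinguishing whether or not $|A\xi\cdot V|\ge2C$, we obtain
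\[
|b(z,u)-b_0-cH(\xi\cdot V)|\le C|A\xi\cdot V|^{-\beta}.
\]
Since $\beta<1$, on $Z$ we have
\[
\int_{\mathbb S^N}|\xi\cdot V|^{-\beta}d\xi=C|V|^{-\beta}\le C(v^\circ)^{-\beta}\le Cd^{-\beta},
\]
and $d^{-\beta}$ is integrable. The input $A\xi_0f_0$ is handled in the same way, with $\xi_0v^\circ$ in place of $\xi\cdot V$. The term $b_0$ cancels, and \eqref{DA} follows.

In case (P), we have $|b(z,s)|\le M_0|s|$, so the maximum principle gives $|u|\le CA$. Then \eqref{rb} gives $|r|\le CA^p$. Hence
\[
|b(z,u)-A^pcH(\xi\cdot V)|\le C(A^{2p-1}+A^{p+\beta})\le CA^{p+\beta},
\]
and \eqref{DA} follows again.

The combination $D_{2A}-2D_A$ eliminates $\mathcal L$ and leaves $(2^p-2)A^pR$, where $p\neq1$. By \eqref{close},
\[
\|R_1-R_2\|_{L^1(\mathbb S^N)}\le C\eps(1+A)A^{-p}+CA^{\mp\beta},
\]
with the upper sign in case (S). Take $A=\eps^{-1/(1+\beta)}$ in case (S) and $A=\eps^{1/(p+\beta)}$ in case (P). This gives
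\begin{equation}\label{R}
\|R_1-R_2\|_{L^1(\mathbb S^N)}\le C\sigma .
\end{equation}

\smallskip\noindent{\it Step 2. Inversion.}
Let $\mathcal Y$ be a spherical harmonic of odd degree $i$. The Funk--Hecke formula (see \cite{Rub}) gives, for $\eta\in\mathbb S^N$,
\[
\int_{\mathbb S^N}H(\xi\cdot\eta)\mathcal Y(\xi)\,d\xi=\lambda_i\mathcal Y(\eta),\qquad
\lambda_i=\frac{2^{1-p}\pi^{(N+1)/2}\,\boldsymbol\Gamma(p+1)}{\boldsymbol\Gamma\big(1+\frac{p-i}2\big)\,\boldsymbol\Gamma\big(\frac{p+i+N+1}2\big)},
\]
where $\boldsymbol\Gamma$ is Euler's function. Since $p$ is not an odd integer, no $\lambda_i$ vanishes. The reflection formula and Stirling's formula give $|\lambda_i|\ge\kappa\, i^{-p-(N+1)/2}$.

Multiply $\varphi$ by a cutoff equal to $1$ on $[-1,1]^N$ and supported in $(-2,2)^N$. Define $\Xi(\eta_0,\eta')=\eta_0^p\,\varphi(\eta'/\eta_0)$ for $\eta_0>0$, and extend $\Xi$ as an odd function. It vanishes near the equator of $\mathbb S^N$, so it is smooth on $\mathbb S^N$. Dividing its spherical harmonic components by $\lambda_i$ and using the Sobolev embedding, we find $h$ with
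\[
\Xi(\eta)=\int_{\mathbb S^N}h(\xi)H(\xi\cdot\eta)\,d\xi,\qquad \|h\|_{L^\infty}\le C\|\varphi\|_{C^k},
\]
where $k$ depends only on $N$ and $p$. By homogeneity the identity holds for all $\eta\ne0$. Therefore
\[
\int_{\mathbb S^N}hR\,d\xi=\int_Z cw\,(v^\circ)^p\,[\varphi(Y)-\varphi(0)]\,dz,
\]
and \eqref{mom} follows from \eqref{R}.
\end{proof}

From here until Section \ref{S6}, only the linear operators and the densities $m_j$ matter.

\section{Approximation and embedding properties}\label{S4}

\begin{lem}[Runge approximation]\label{Lrunge}
Let $t_0\in(\delta,T]$ and $0<\eta<t_0-\delta$. Consider the states $v^f(\cdot,t_0)$ with $f\in\F_0$ supported in $\{t>t_0-\eta\}$.
\begin{itemize}
\item[(a)] They approximate every $\phi_0\in C_c^\infty(\Omega\cup\Gamma_0)$ in $C^\infty(\overline\Omega)$.
\item[(b)] They approximate in $C^1(\overline\Omega)$ every $\phi_0\in C^\infty(\overline\Omega)$ whose trace is compactly supported in $\Gamma_0$.
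\end{itemize}
\end{lem}

\begin{proof}
Choose $\phi\in C^\infty(\overline Q)$, supported in $\operatorname{supp}\phi_0\times(t_0-\eta,T]$, with $\phi(\cdot,t_0)=\phi_0$ and $f':=\phi|_\Sigma\in\F_0$. In case (a), Borel's lemma lets us also require that $F=P\phi$ vanish to infinite order at $t=t_0$.

Let $F_s=F\,\chi((t_0-t)/s)$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\phi_s$ solve $P\phi_s=F_s$ with zero initial and boundary values. On $\overline\Omega\times[0,t_0]$ we have $F_s\to F$ as $s\to0$, in $C^\infty$ in case (a) and in $L^{n+3}$ in case (b). Parabolic regularity gives
\[
\phi_s(\cdot,t_0)\to\phi_0-v^{f'}(\cdot,t_0)
\]
in the asserted topology.

Now fix a small $s$. On $[t_0-s,t_0]$, the function $\phi_s$ solves the homogeneous Dirichlet problem. By (F3), $\phi_s(\cdot,t_0-s)$ is an $L^2$ limit of states $v^f(\cdot,t_0-s)$ with $f\in C_c^\infty(\Gamma_0\times(t_0-\eta,t_0-s))$. By smoothing, the corresponding states at time $t_0$ converge to $\phi_s(\cdot,t_0)$ in $C^\infty(\overline\Omega)$. The inputs $f+f'$ give the result.
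\end{proof}

For $z=(x,t)\in\overline\Omega\times[\delta,T]$ define a linear functional on $\F_0$ by
\[
\ell_z(f)=v^f(z)\ \text{ if }x\in\Omega\cup\overline{\Gamma_0},\qquad
\ell_z(f)=\p_\nu v^f(z)\ \text{ if }x\in\Gamma\setminus\overline{\Gamma_0}.
\]

\begin{lem}[Separation of points]\label{Lsep}\leavevmode
\begin{itemize}
\item[(a)] If $z\in Z$, then $\ell_z\neq0$. If $\ell_z\ne0$, then $t$ is the supremum of those $\tau$ for which $\ell_z(f)\ne0$ for some $f\in\F_0$ supported after time $\tau$.
\item[(b)] Nonzero functionals $\ell_z,\ell_{z'}$ with $z\ne z'$ are linearly independent.
\item[(c)] Let $P_k\to P$ in $\mathcal C$, and let $z_k\in Z$ converge to $z'$. Along a subsequence, there is $\lambda\in\R$ such that $y_k^f(z_k)\to\lambda\ell_{z'}(f)$ for all $f\in\F_0$.
\end{itemize}
\end{lem}

\begin{proof}
If $t=\delta$ or $x\in\overline{\Gamma_0}\setminus\Gamma_0$, then $\ell_z=0$. Otherwise apply Lemma \ref{Lrunge}(b) at time $t$, with $\phi_0$ supported near $x$. Take $\phi_0(x)=1$ if $x\in\Omega\cup\Gamma_0$. Take $\phi_0|_\Gamma=0$ and $\p_\nu\phi_0(x)=1$ if $x\in\Gamma\setminus\overline{\Gamma_0}$. Since $\eta$ is arbitrary, this and causality give (a), and hence (b) for $t\ne t'$. If $t=t'$, we may take $\phi_0=0$ near $x'$. Then $\ell_z(f)$ is arbitrarily close to $1$ while $\ell_{z'}(f)$ is arbitrarily small, which gives (b).

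For (c), if $x'\in\Omega\cup\overline{\Gamma_0}$ then $v^\circ(z')>0$, and the claim follows from (F1). Otherwise $v^f_k$ vanishes on $\Sigma$ near $z'$, so
\[
v_k^f(z_k)=-d(x_k)\big(\p_\nu v^f(z')+o(1)\big).
\]
The numbers $d(x_k)/v^\circ_k(z_k)$ are bounded by (F2) and do not depend on $f$. Pass to a subsequence along which they converge.
\end{proof}

The functions $y^f$ satisfy
\begin{equation}\label{L}
Ly^f=0,\qquad L=(v^\circ)^{-1}Pv^\circ=\p_t-\mathcal A ,
\end{equation}
where $\mathcal A$ is an elliptic operator in $x$ with principal matrix $\gamma$ and no zeroth order term. Let $\mathcal D$ be the space of constant coefficient operators $D=\sum_{1\le|\alpha|\le2}D_\alpha\p_z^\alpha$ in which the coefficient of the first derivative $\p_t$ is zero.

\begin{lem}[Uniform embedding]\label{Lemb}
For every compact $K_*\subset Z$ there are $N_0$ and $\kappa>0$ such that, for all $N\ge N_0$ and all coefficients in $\mathcal C$,
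\[
|Y(z)|\ge\kappa,\qquad |DY(z)|\ge\kappa|D|,\qquad |Y(z)-Y(z')|\ge\kappa|z-z'|
\]
whenever $z\in K_*$, $z'\in Z$ and $D\in\mathcal D$.
\end{lem}

\begin{proof}
We first show that no nonzero $D\in\mathcal D$ satisfies $Dy^f(z)=0$ for all $f\in\F_0$. Eliminating time derivatives by \eqref{L} turns $D$ into a spatial operator of order at most four. By Lemma \ref{Lrunge}(a), the spatial $4$-jets of $y^f$ at $z$ are arbitrary, so this operator is zero at $z$. Its fourth order part shows that the coefficient of $\p_t^2$ in $D$ vanishes. Its third order part then shows the same for the coefficients of $\p_t\p_{x_i}$. What remains of the spatial operator is $D$ itself, so $D=0$.

By \eqref{L}, it follows also that no nonzero vector $X\in\R^{n+1}$ satisfies $X\cdot\nabla_zy^f(z)=0$ for all $f$.

Suppose that one of the three inequalities fails with $\kappa=1/N$ for arbitrarily large $N$. Pass to a subsequence along which the coefficients, the points $z_N\to z$ and $z'_N\to z'$, and the normalized operators $D_N$ converge. In the limit we obtain an identity for every $f_i$, and so for every $f\in\F_0$.

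For the first inequality the identity is $\ell_z=0$, contrary to Lemma \ref{Lsep}(a). For the second it is $Dy^f(z)=0$ with $|D|=1$, which was just excluded. For the third, if $z'=z$, Taylor's formula gives a unit vector $X$ with $X\cdot\nabla_zy^f(z)=0$, which was also excluded. If $z'\ne z$, Lemma \ref{Lsep}(c) shows that $\ell_z$ is a multiple of $\ell_{z'}$, contrary to Lemma \ref{Lsep}(a) and (b).
\end{proof}

\section{H\"older stability}\label{S5}

\subsection{Equal moments}

\begin{prop}\label{Pexact}
Suppose that, for two elements of $\mathcal C$, the left side of \eqref{mom} vanishes for all $N$ and all $\varphi$ with $\varphi(0)=0$. Then there is a diffeomorphism $\Phi_*$ of $Z$, preserving $t$ and equal to the identity on $\p Z$, such that $y_2^f\circ\Phi_*=y_1^f$ for all $f\in\F_0$.
\end{prop}

\begin{proof}
Let $z\in Z$. For large $N$ we have $Y_1(z)\ne0$. If $\varphi\ge0$ is a bump function around $Y_1(z)$, then $\int_Z\varphi(Y_1)m_1\neq0$. Hence $Y_1(z)\in\overline{Y_2(Z)}$. Letting $N\to\infty$ and using \eqref{yb}, we find $z_k\in Z$ with
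\begin{equation}\label{seq}
y_2^f(z_k)\to y_1^f(z)\quad\text{for all }f\in\F_0 .
\end{equation}
By Lemma \ref{Lsep}(c), for any limit point $z'$ of any such sequence, $\ell^1_z$ is a nonzero multiple of $\ell^2_{z'}$. By Lemma \ref{Lsep}(a) and (b), $z'$ is unique and $t'=t$. Define $\Phi_*(z)=z'\in\overline\Omega\times(\delta,T)$. This map is injective by Lemma \ref{Lsep}(b), and it is the identity on $\p Z$ by \eqref{yb}.

To prove continuity, let $z^k\to z$ in $Z$. Choose $z_k\in Z$ within $1/k$ of $\Phi_*(z^k)$ such that $|y_2^{f_i}(z_k)-y_1^{f_i}(z^k)|<1/k$ for $i\le k$. Then \eqref{seq} holds. So $z_k\to\Phi_*(z)$, and hence $\Phi_*(z^k)\to\Phi_*(z)$.

By invariance of domain, $\Phi_*(\Omega\times(\delta,T))$ is open in $\R^{n+1}$, and so it lies in $\Omega\times(\delta,T)$. Thus $\Phi_*(Z)\subset Z$, and \eqref{seq} gives $y_2^f\circ\Phi_*=y_1^f$. Exchanging the two operators produces the inverse map. Finally, Lemma \ref{Lemb} shows that $Y_2$ is an immersion near $\Phi_*(z)$ for large $N$. Composing $Y_1$ with a smooth local left inverse of $Y_2$ shows that $\Phi_*$ is smooth. The same argument applies to $\Phi_*^{-1}$.
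\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We write $h=O_*$ on a set if, for all $l$ and all $\vartheta<1$, the $C^l$ norm of $h$ there is at most $C_{l,\vartheta}\,\sigma^\vartheta$, with constants that do not depend on the two triples. For functions on $K$ with uniform bounds on all derivatives, it suffices by interpolation to check this for $l=0$. Since $\sigma=\eps^{\theta_*}$, we must show that the operator in \eqref{main} is $O_*$.

\medskip\noindent{\it Step 1. Localization in the class of coefficients.}
Inequality \eqref{mom} for one value of $N$ implies it for all smaller values, with the same $k$. Since $\mathcal C\times\mathcal C$ is compact, it is enough to prove the following. Each \emph{reference pair} in $\mathcal C\times\mathcal C$ has a neighborhood and an integer $N$ such that, for pairs in this neighborhood, \eqref{mom} with any fixed $k$ and small $\sigma$ implies the conclusion of the theorem. We then take a finite cover and let $\mathcal X=\mathcal X_N$ for the largest $N$ that occurs.

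The integrals in \eqref{mom} depend continuously on the coefficients, by dominated convergence. Suppose they differ at the reference pair for some $N$ and $\varphi$. Then \eqref{mom} cannot hold nearby with small $\sigma$, and there is nothing to prove. We may therefore assume that Proposition \ref{Pexact} applies to the reference pair and provides $\Phi_*$.

\medskip\noindent{\it Step 2. Common coordinates.}
Choose compact sets $K\subset K_1\subset K_2\subset K_3\subset Z$, each contained in the interior of the next relative to $Z$. Take $N$ from Lemma \ref{Lemb} for $K_3\cup\Phi_*(K_3)$. Let $Y^*$ be the map $Y_1$ of the reference pair. It is an injective immersion on $K_3$. Patching local left inverses by a partition of unity, we obtain a smooth map $\pi:\R^N\to\R^{n+1}$ with $\pi\circ Y^*=\id$ on $K_3$.

For a pair near the reference pair, put
\[
W_1=Y_1,\quad W_2=Y_2\circ\Phi_*,\quad n_1=m_1,\quad n_2=(m_2\circ\Phi_*)|\det D\Phi_*|,\quad G_j=\pi\circ W_j .
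\]
Then \eqref{mom} holds with $(W_j,n_j)$ in place of $(Y_j,m_j)$. Both maps $W_j$ are $C^1$-close to $Y^*$ on a neighborhood of $K_3$ in $Z$, and equal to $Y^*$ on $\p Z$ by \eqref{yb}. Hence $G_j$ is $C^1$-close to the identity on $K_3$ and equals the identity on $K_3\cap\p Z$. After shrinking the neighborhood, $G_j$ embeds $K_3$ into $Z$, its image contains $K_2$, and $G_1(K)\subset K_1$. On $K_2$ define
\[
\widetilde W_j=W_j\circ G_j^{-1},\qquad \widetilde n_j=\big(n_j/|\det DG_j|\big)\circ G_j^{-1}.
\]
All derivatives of these functions are uniformly bounded, and $|\widetilde n_j|\ge\kappa d$ by (F2).

By Lemma \ref{Lemb}, the set $W_j(K_2)$ has a uniformly positive distance from $0$ and from $W_j(Z\setminus K_3)$. Shrinking the neighborhood again, we can fix $\zeta\in C_c^\infty(\R^N\setminus\{0\})$ with $\zeta=1$ on $\widetilde W_j(K_2)$ and $\zeta=0$ on $W_j(Z\setminus K_3)$, for $j=1,2$.

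Let $\chi\in C_c^\infty(\R^{n+1})$ be supported in $K_2\cap Q$. Apply \eqref{mom} to $\varphi(y)=\zeta(y)\chi(\pi y)$ and to $\varphi(y)=\zeta(y)\chi(\pi y)y_i$. A change of variables gives
\[
\Big|\int\chi(\widetilde n_1-\widetilde n_2)\Big|+\Big|\int\chi(\widetilde n_1\widetilde W_1-\widetilde n_2\widetilde W_2)\Big|\le C\sigma\|\chi\|_{C^k}.
\]
Using the first bound with the components of $\chi\widetilde W_2$ in place of $\chi$, we deduce
\begin{equation}\label{weak}
\Big|\int\chi\,\widetilde n_1(\widetilde W_1-\widetilde W_2)\Big|\le C\sigma\|\chi\|_{C^k}.
\end{equation}

\medskip\noindent{\it Step 3. Pointwise bounds.}
Let $h=\widetilde W_1-\widetilde W_2$, let $z\in K_1$, and let $\rho>0$ be small. There is a ball $B\subset K_2$ of radius $\rho$, centered within $3\rho$ of $z$, on which $d\ge\rho$. Fix a multi-index $\alpha$ and an integer $J>|\alpha|$. By scaling, there is $\chi_0\in C_c^\infty(B)$ such that $\int\chi_0\mathfrak p=\p^\alpha\mathfrak p(z)$ for all polynomials $\mathfrak p$ of degree less than $J$, and
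\[
\|\chi_0\|_{L^1}\le C_J\rho^{-|\alpha|},\qquad \|\chi_0/\widetilde n_1\|_{C^k}\le C_J\rho^{-k'} .
\]
Here $k'$ depends only on $n$, $k$ and $\alpha$. Taylor's formula and \eqref{weak} with $\chi=\chi_0/\widetilde n_1$ give
\[
|\p^\alpha h(z)|\le C_J\big(\sigma\rho^{-k'}+\rho^{J-|\alpha|}\big).
\]
Taking $\rho=\sigma^{1/J}$ with $J$ large shows that $h=O_*$ on $K_1$. The same argument, without the division by $\widetilde n_1$, gives $\widetilde n_1-\widetilde n_2=O_*$.

Put $\Psi=\Phi_*\circ G_2^{-1}\circ G_1$ on $K$. This map is $C^1$-close to $\Phi_*$, has uniformly bounded derivatives of every order, and is the identity on $K\cap\Sigma$. We have shown that
\begin{equation}\label{match}
Y_2\circ\Psi=Y_1+O_*,\qquad (m_2\circ\Psi)|\det D\Psi|=m_1+O_*\qquad\text{on }K .
\end{equation}

\medskip\noindent{\it Step 4. The determination of the operator.}
Let $\widetilde L=\Psi^*L_2$. This is a second order operator in $z$ with no zeroth order term. By \eqref{L} and \eqref{match}, $\widetilde LY_1=O_*$. Let $\lambda$ be the coefficient of $\p_t$ in $\widetilde L$. At each point of $K$, the frozen operator $\widetilde L-\lambda L_1$ belongs to $\mathcal D$. Since $L_1Y_1=0$, Lemma \ref{Lemb} gives
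\begin{equation}\label{prop}
\widetilde L=\lambda L_1+O_* .
\end{equation}

Let $\tau$ be the time component of $\Psi$. We have $L_2t=1$, and $dt$ lies in the kernel of the matrix of second order coefficients of $L_2$. The same two statements hold for $\widetilde L$ and $\tau$. Thus \eqref{prop} gives
\[
\lambda L_1\tau=1+O_*,\qquad \lambda\gamma_1\nabla_x\tau=O_* .
\]
For small $\sigma$, the first relation bounds $|\lambda|$ from below. The second then gives $\nabla_x\tau=O_*$. Since $\Omega'$ is connected and $\tau=t$ on $K\cap\Sigma$, we obtain $\tau=t+O_*$. Consequently $\lambda=1+O_*$.

Define $\Phi$ by replacing the time component of $\Psi$ by $t$. Then $\Phi=\Psi+O_*$, so $\Phi$ is an embedding for small $\sigma$, and $\Phi^*L_2=L_1+O_*$. Put $\varrho=(v_2^\circ\circ\Phi)/v_1^\circ$, which equals $1$ on $K\cap\Sigma$. Undoing the conjugation in \eqref{L} gives
\[
\varrho^{-1}(\Phi^*P_2)\varrho=P_1+O_* .
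\]
This is \eqref{main}. The bounds on $\Phi$, $\Phi^{-1}$ and $\log\varrho$ follow from the construction.\qed

\subsection{Proof of Theorem \ref{T2}}

By \eqref{class} we may assume that $\eps$ is small. Let $\Phi$ and $\varrho$ be as above.

\medskip\noindent{\it Step 1. The diffeomorphism is close to the identity.}
Fix $t$ and consider the metrics $\mathsf g_j=\gamma_j^{-1}$. By \eqref{fix}, $\mathsf g_1=e^{2\omega}\mathsf g_2$, where either $\omega=0$ or $n\ge3$. The second order part of \eqref{main} says that $\Phi_t^*\mathsf g_2=\mathsf g_1+O_*$. Let $\mathsf C_j$ denote the Christoffel symbols of $\mathsf g_j$. Their transformation laws give, with summation over repeated indices,
\begin{gather}
\p_i\p_j\Phi_t^k=(\mathsf C_1)^l_{ij}\,\p_l\Phi_t^k-(\mathsf C_2)^k_{ls}(\Phi_t)\,\p_i\Phi_t^l\,\p_j\Phi_t^s+O_*,\label{chr}\\
(\mathsf C_1-\mathsf C_2)^k_{ij}=\delta^k_i\p_j\omega+\delta^k_j\p_i\omega-(\mathsf g_2)_{ij}\,\mathsf g_2^{kl}\p_l\omega .\label{chr2}
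\end{gather}
If $n\ge3$, the Schouten tensors $\mathsf S_j$ satisfy $\mathsf S_1=\Phi_t^*\mathsf S_2+O_*$ and
\[
\mathsf S_1=\mathsf S_2-\nabla^2_{\mathsf g_2}\omega+d\omega\otimes d\omega-\tfrac12|d\omega|^2_{\mathsf g_2}\mathsf g_2 .
\]
In either case, the vector $E=(\Phi_t-\id,\ D\Phi_t-I,\ \omega,\ d\omega)$ therefore satisfies
\begin{equation}\label{gron}
|\nabla_xE|\le C|E|+C_\vartheta\sigma^\vartheta\quad\text{in }\Omega',\qquad\text{for every }\vartheta<1 .
\end{equation}

Consider an open subset of $\Gamma$ contained in $\overline{\Omega'}$. There $\Phi_t=\id$. Restricting $\Phi_t^*\mathsf g_2=\mathsf g_1+O_*$ to tangent vectors gives $\omega=O_*$ on this set, together with its tangential derivatives. Hence $D\Phi_t$ is $\mathsf g_2$-orthogonal up to $O_*$. It fixes the tangent space of $\Gamma$ and preserves the inward side, so $D\Phi_t=I+O_*$ there.

Now use coordinates that flatten $\Gamma$, and take $i,j$ tangential in \eqref{chr}. The left side vanishes, so $(\mathsf C_1-\mathsf C_2)^k_{ij}=O_*$. By \eqref{chr2}, the normal derivative of $\omega$ is $O_*$ as well. Thus $E=O_*$ on this part of $\Gamma$. Gronwall's inequality, applied to \eqref{gron} along paths in $\Omega'$, yields $E=O_*$ on $K$. So $\Phi=\id+O_*$ and $\gamma_1=\gamma_2+O_*$.

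\medskip\noindent{\it Step 2. The potential.}
We now have $\varrho^{-1}P_2\varrho=P_1+O_*$. Comparing first order terms gives $\gamma_2\nabla\log\varrho=O_*$. Since $\varrho=1$ on $K\cap\Sigma$, it follows that $\varrho=1+O_*$. The zeroth order terms then give $q_1=q_2+O_*$. This proves (a). In addition, \eqref{match} becomes
\begin{equation}\label{cw}
c_1w_1=c_2w_2+O_*\quad\text{on }K .
\end{equation}

\medskip\noindent{\it Step 3. The nonlinear coefficient.}
Let $f\in\F$ with $\|f\|_{L^\infty}\le1$, and apply \eqref{id} and \eqref{close} to $Af$. In case (S), divide by $A$ and let $A\to\infty$. In case (P), use $|b(z,u)|\le CA^p$ and take $A=\eps^{1/p}$. This gives, for some $\theta_1>0$,
\[
\|\nu\cdot\gamma_1\nabla w_1-\nu\cdot\gamma_2\nabla w_2\|_{L^1(\Gamma_+\times(0,T))}\le C\eps^{\theta_1}.
\]
Also $w_1=w_2$ on $\Sigma$. By (a) and interpolation, the Cauchy data of $w_1-w_2$ on an open cylinder in $K\cap\Sigma$ are bounded by a positive power of $\eps$. So is $P_1^*(w_1-w_2)=(P_2^*-P_1^*)w_2$ on $K$. By (F3) and interpolation, $|w_1-w_2|\le C\eps^{\theta'}$ on $K'$ for some $\theta'>0$. Since $w_1\ge\kappa$ on $K'$, part (b) follows from \eqref{cw}.\qed

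\section{Simultaneous recovery of the nonlinearity and the initial data}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
The triples are $\eps$-close for every $\eps>0$. By Theorem \ref{T2}, $\gamma_1=\gamma_2$ and $q_1=q_2$ in $Q$. Write $P$ for the common linear operator. Let $u_j^f$ be the solutions of \eqref{eq}, and put $U^f=u_1^f-u_2^f\in H^{2,1}(Q)$. Then
\begin{equation}\label{U}
PU^f=b_2(z,u_2^f)-b_1(z,u_1^f),\qquad U^f|_\Sigma=0,\qquad \p_\nu U^f|_{\Gamma_-\times(0,T)}=0 .
\end{equation}

\smallskip\noindent{\it Step 1. The difference does not depend on the input.}
Fix $f\in\F$ and $t_0\in(0,T)$. Choose $0\le f_*\in\F$ that vanishes for $t\le t_0$ and satisfies $f_*(\cdot,t)\not\equiv0$ for every $t>t_0$. Then $v^{f_*}>0$ in $\Omega\times(t_0,T)$. By \eqref{rb}, the four functions $u_j^{f+Af_*}$ and $u_j^{Af_*}$ tend to $+\infty$ pointwise there as $A\to\infty$.

By (S) and dominated convergence, the right side of \eqref{U} has the same limit in $L^2(\Omega\times(t_0,T))$ for the two inputs $f+Af_*$ and $Af_*$. Hence $U^{f+Af_*}-U^{Af_*}$ converges in $H^{2,1}(\Omega\times(t_0,T))$ to the solution of
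\[
PU=0,\qquad U|_\Sigma=0,\qquad U(\cdot,t_0)=U^f(\cdot,t_0)-U^0(\cdot,t_0).
\]
The limit has zero flux on $\Gamma_-\times(t_0,T)$, so it vanishes by (F3). Since $t_0$ is arbitrary, $U^f=U^0$ in $Q$.

\smallskip\noindent{\it Step 2. The determination of $b$ and $g$.}
Now \eqref{U} reads
\[
-PU^0=b_1(z,u_2^f+U^0)-b_2(z,u_2^f)\quad\text{for all }f\in\F .
\]
The right side is continuous in $Q$. So $PU^0$ has a continuous representative, and the identity holds at every point.

Fix $z\in Q$ and choose $f$ with $v^f(z)>0$. The map $A\mapsto u_2^{Af}(z)=Av^f(z)+O(1)$ is continuous, so it takes every real value. Therefore
\begin{equation}\label{shift}
-PU^0(z)=b_1(z,s+U^0(z))-b_2(z,s)\quad\text{for all }(z,s)\in Q\times\R .
\end{equation}
Taking $s=0$ and using $b_j(z,0)=0$, we see that $U^0$ solves a linear parabolic equation with a bounded potential. It has zero Cauchy data on $\Gamma_-\times(0,T)$, so $U^0=0$ by (F3). Hence $g_1=g_2$, and \eqref{shift} gives $b_1=b_2$.
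\end{proof}

\appendix

\section{Instability of the linear problem}

\begin{proof}[Proof of Proposition \ref{P4}]
Let $E$ and $E'$ send Dirichlet data in $L^2(\Sigma)$ to the restrictions to $K_0$ of the solutions of the free forward and backward heat equations, with zero initial and final data respectively. By interior regularity, both are bounded into $C^l(K_0)$ for every $l$. Let $G$ be the Dirichlet Green operator of $\p_t-\Delta$, acting on $L^2(K_0)$. For small $q$ supported in $K_0$, Green's formula gives
\[
\Lambda_q-\Lambda_0=(E')^*S_qE,\qquad S_q=q(I+Gq)^{-1},\qquad \|S_q\|\le1 .
\]

Let $\Pi_k$ be the orthogonal projection of $L^2(K_0)$ onto the polynomials of degree at most $k$, and let $r_k$ be its rank. By polynomial approximation,
\[
\|(I-\Pi_k)E\|+\|(I-\Pi_k)E'\|\le s_k ,
\]
where $s_k>0$ decays faster than every power of $k$. For large $k$ put
\[
\eta_k=\exp\Big(-\sqrt{\log k\,\log(1/s_k)}\Big).
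\]
Then $\eta_k$ also decays faster than every power of $k$, and $s_k\le C_L\eta_k^L$ for every $L$.

Let $X_k$ be the span of $r_k^2+1$ disjointly supported copies of one bump function in $K_0$, scaled to a size comparable to a fixed negative power of $k$. On $X_k$ we have $\|q\|_{C^l}\le C_lk^{C_l}\|q\|_{L^\infty}$. Apply the Borsuk--Ulam theorem to the map $q\mapsto\Pi_kS_q\Pi_k\in\R^{r_k^2}$ on the sphere $\{q\in X_k:\|q\|_{L^\infty}=\eta_k\}$. It gives $q_k$ on this sphere with
\[
\Pi_kS_{q_k}\Pi_k=\Pi_kS_{-q_k}\Pi_k .
\]
Then $q_k\to0$ in $C^\infty(\overline Q)$, and $\|\Lambda_{q_k}-\Lambda_{-q_k}\|\le Cs_k\le C_L\|q_k\|_{L^\infty}^L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CK} M. Choulli and Y. Kian, Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term, J. Math. Pures Appl. 114 (2018).
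\bibitem{DKN} T. Daud\'e, N. Kamran and F. Nicoleau, Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets, Ann. Inst. Fourier 69 (2019).
\bibitem{Fe} A. Feizmohammadi, An inverse boundary value problem for isotropic nonautonomous heat flows, arXiv:2203.13742.
\bibitem{FKU} A. Feizmohammadi, Y. Kian and G. Uhlmann, Partial data inverse problems for reaction-diffusion and heat equations, arXiv:2406.01387.
\bibitem{FO} A. Feizmohammadi and L. Oksanen, An inverse problem for a semi-linear elliptic equation in Riemannian geometries, J. Differential Equations 269 (2020).
\bibitem{Gu} M. Gustafsson, Nonlinear structured-illumination microscopy: wide-field fluorescence imaging with theoretically unlimited resolution, Proc. Natl. Acad. Sci. USA 102 (2005).
\bibitem{IY} O. Imanuvilov and M. Yamamoto, Lipschitz stability in inverse parabolic problems by the Carleman estimate, Inverse Problems 14 (1998).
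\bibitem{Ki} Y. Kian, Lipschitz and H\"older stable determination of nonlinear terms for elliptic equations, Nonlinearity 36 (2023).
\bibitem{KLL} Y. Kian, T. Liimatainen and Y.-H. Lin, On determining and breaking the gauge class in inverse problems for reaction-diffusion equations, arXiv:2303.16115.
\bibitem{KU} Y. Kian and G. Uhlmann, Recovery of nonlinear terms for reaction diffusion equations from boundary measurements, arXiv:2011.06039.
\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, On instability mechanisms for inverse problems, Ars Inveniendi Analytica (2021).
\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018).
\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, Inverse problems for elliptic equations with power type nonlinearities, J. Math. Pures Appl. 145 (2021).
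\bibitem{LLPT} M. Lassas, T. Liimatainen, L. Potenciano-Machado and T. Tyni, Uniqueness, reconstruction and stability for an inverse problem of a semi-linear wave equation, J. Differential Equations 337 (2022).
\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, The Poisson embedding approach to the Calder\'on problem, Math. Ann. 377 (2020).
\bibitem{LO} M. Lassas and L. Oksanen, Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets, Duke Math. J. 163 (2014).
\bibitem{LLST} T. Liimatainen, Y.-H. Lin, M. Salo and T. Tyni, Inverse problems for elliptic equations with fractional power type nonlinearities, J. Differential Equations 306 (2022).
\bibitem{LLLZ} Y.-H. Lin, H. Liu, X. Liu and S. Zhang, Simultaneous recoveries for semilinear parabolic systems, arXiv:2111.05242.
\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001).
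\bibitem{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, github.com/openai/math.
\bibitem{Rub} B. Rubin, Inversion of fractional integrals related to the spherical Radon transform, J. Funct. Anal. 157 (1998).
\bibitem{Ru} W. Rudin, $L^p$-isometries and equimeasurability, Indiana Univ. Math. J. 25 (1976).
\bibitem{ST} M. Salo and L. Tzou, Inverse problems for semilinear elliptic PDE with measurements at a single point, Proc. Amer. Math. Soc. 151 (2023).
\bibitem{Ya} M. Yamamoto, Carleman estimates for parabolic equations and applications, Inverse Problems 25 (2009), 123013.
\bibitem{ZDJ} Y. Zheng, Z. Duan and S. Jing, Double-logarithmic stability for a parabolic inverse problem on CTA manifolds, arXiv:2609.16759.
\end{thebibliography}

\end{document}
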